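\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{Convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\Inv}{{\rm Inv}}

\begin{document}
\sloppy

\begin{frontmatter}

\title{The decomposability index of tournaments via transversals of co-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module of a tournament $T$ is a set $M$ of vertices such that each vertex outside $M$ dominates all of $M$ or none of it. It is nontrivial if $2 \leq |M| < |V(T)|$. The nontrivial modules and their complements are the co-modules of $T$. Let $\delta(T)$ be the least number of arc reversals that leave no nontrivial module, and let $\Delta(T)$ be the maximum number of pairwise disjoint co-modules. Belkhechine and Ben Salha proved that $\delta(T) = \lceil \Delta(T)/2 \rceil$ when $T$ has at least five vertices. We give a short, self-contained proof of their theorem. The induction runs on the size of a smallest set of vertices meeting every co-module, and rests on one lemma that compares modules before and after a reversal.
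\end{abstract}
\end{frontmatter}

\section{Introduction and presentation of results}

A {\it tournament} $T$ is an orientation of the complete graph on a finite set $V(T)$. When $(u,v)$ is an arc, we say that $u$ {\it dominates} $v$, and we write $u \to v$, $T(u,v)=1$ and $T(v,u)=0$. The {\it score} of a vertex is the number of vertices it dominates. A vertex $v$ {\it distinguishes} two other vertices $a$ and $b$ if $T(v,a) \neq T(v,b)$. Reversing the arc between $x$ and $y$ gives the tournament $\Inv(T,\{x,y\})$, and reversing all the arcs gives the {\it dual} $T^{\star}$.

\begin{Convention}
We write $V$ for $V(T)$. For $X \subseteq V$ and $v \in V$, we write $\overline{X}$ for $V \setminus X$ and $X-v$ for $X \setminus \{v\}$.
\end{Convention}

A set $M \subseteq V$ is a {\it module} of $T$ if no vertex of $\overline{M}$ distinguishes two vertices of $M$. It is {\it nontrivial} if $2 \leq |M| < |V|$, and it is a {\it twin} if $|M|=2$. The modules of $T^{\star}$ are those of $T$. A tournament is {\it decomposable} if it has a nontrivial module, and {\it indecomposable} otherwise.

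For $|V| \geq 5$, Belkhechine \cite{Index} introduced the {\it decomposability index} $\delta(T)$, the least number of arcs whose reversal makes $T$ indecomposable. To compute it, Belkhechine and Ben Salha \cite{BB1} called a set $C$ a {\it co-module} when $C$ or $\overline{C}$ is a nontrivial module, and defined the {\it co-modular index} $\Delta(T)$ as the maximum number of pairwise disjoint co-modules. Our purpose is to give a simpler proof of their main result.

\begin{thm}[\cite{BB1}] \label{main}
If a tournament $T$ has at least five vertices, then $\delta(T) = \left\lceil \frac{\Delta(T)}{2} \right\rceil$.
\end{thm}

The theorem settled the following conjecture of \cite{Index}.

\begin{cor}[\cite{BB1}]
For $n \geq 5$, the largest decomposability index of an $n$-vertex tournament is $\left\lceil \frac{n+1}{4} \right\rceil$.
\end{cor}

\begin{proof}
If $\{v\}$ is a co-module, then $v$ has score $0$ or $n-1$. So at most two co-modules are singletons, and $\Delta(T) \leq 2+\lfloor \frac{n-2}{2} \rfloor = \lceil \frac{n+1}{2} \rceil$. The transitive tournament attains this bound: take its two ends as singletons, and group the other vertices into consecutive pairs, with at most one left over. Now apply Theorem~\ref{main}.
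\end{proof}

We work with a third index. A {\it transversal} of $T$ is a set $X \subseteq V$ that meets every co-module. In other words, every nontrivial module contains some vertex of $X$ and omits another. Let $\tau(T)$ be the least size of a transversal. Thus $\tau(T)=0$ if $T$ is indecomposable, and $\tau(T) \geq 2$ otherwise. We prove three propositions.

\begin{prop} \label{prop konig}
Every tournament $T$ satisfies $\tau(T) = \Delta(T)$.
\end{prop}

\begin{prop} \label{prop two}
If $|V| \geq 5$ and $\tau(T)=2$, then $T$ can be made indecomposable by reversing one arc.
\end{prop}

\begin{prop} \label{prop step}
If $\tau(T) \geq 3$, then there are distinct $x,y \in V$ such that $\tau(\Inv(T,\{x,y\})) \leq \max(2, \tau(T)-2)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{prop konig}, we may replace $\Delta$ by $\tau$. A co-module that contains no end of a reversed arc remains a co-module. Hence, if reversing $m$ arcs makes $T$ indecomposable, their ends form a transversal, and $2m \geq \tau(T)$.

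We show by induction on $\tau(T)$ that $\lceil \tau(T)/2 \rceil$ reversals suffice. For $\tau(T) \leq 2$, this is trivial or is Proposition~\ref{prop two}. For $\tau(T) \geq 3$, the reversal given by Proposition~\ref{prop step} lowers $\lceil \tau/2 \rceil$ by at least one.
\end{proof}

The lower bound and the plan of reversing one arc at a time come from \cite{BB1}. Transversals of co-modules appear in a later paper of the same authors \cite{BB2}, where they are used for reversals of whole subtournaments. In particular, Proposition~\ref{prop konig} is part of \cite[Theorem~3.2]{BB2} when $T$ is not transitive of even order. It is obtained there from the structure of the maximal transitive modules.

The simplification comes from carrying out the induction on transversals. The proof in \cite{BB1} must first select a suitable family of disjoint minimal co-modules, and suitable vertices in them. This requires the study of overlaps and of maximal transitive modules in its Sections~3 and~4. Here, in Proposition~\ref{prop step}, {\it any} minimum transversal works: list it as a directed path and reverse the arc between the first and third vertices. Our base case uses no minimal co-modules. It also needs no separate treatment of the tournaments that become indecomposable when a vertex is deleted, for which \cite{BB1} relies on \cite{Index}. We quote only two classical results.
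\begin{itemize}
\item K\H{o}nig \cite{Konig}: in a finite bipartite graph, a maximum matching and a minimum vertex cover have the same size.
\item R\'edei \cite{Redei}: every tournament has a directed path through all its vertices.
\end{itemize}

Section~\ref{section modules} contains the lemma on which the induction rests. Proposition~\ref{prop konig} is proved in Section~\ref{section minimal}, and Propositions~\ref{prop two} and~\ref{prop step} in Section~\ref{section proofs}.

\section{Modules and arc reversals} \label{section modules}

The following standard properties are used without further mention.

\begin{prop}
Let $M$ and $N$ be modules of $T$. Then $M \cap N$ is a module. So is $M \cup N$ if $M \cap N \neq \varnothing$, and so is $M \setminus N$ if $N \setminus M \neq \varnothing$.
\end{prop}

\begin{proof}
The first two statements are immediate. For the third, fix $w \in N \setminus M$. For $v \in M \cap N$ and $u \in M \setminus N$, we have $T(v,u) = T(w,u) = T(w,v)$, which does not depend on $u$.
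\end{proof}

Let $T' = \Inv(T,\{x,y\})$. Whether a set is a module depends only on the arcs between it and its complement. Therefore,
\begin{equation} \label{eq old}
\text{if } |M \cap \{x,y\}| \neq 1, \text{ then $M$ is a module of both or neither of $T$ and $T'$.}
\end{equation}
We give a name to the remaining nontrivial modules.

\begin{defn}
An {\it $(x,y)$-module} is a nontrivial module that contains $x$ and omits $y$.
\end{defn}

The next lemma refines \cite[Lemma~2.1]{BB1}. Special cases of its computations occur in \cite[Section~5]{BB1}.

\begin{lem} \label{lem key}
Let $M$ be an $(x,y)$-module of $T' = \Inv(T,\{x,y\})$.
\begin{enumerate}
\item If $N$ is an $(x,y)$-module of $T$, then $M \cap N = \{x\}$, and $M-x$ and $N-x$ are modules of $T$.
\item If $N$ is a $(y,x)$-module of $T$, then $M \cap N$ equals $M-x$ or $N-y$, and so is nonempty. Moreover, $M \cap N$ and $M \cup N$ are modules of $T$.
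\end{enumerate}
\end{lem}

\begin{proof}
We argue in $T$. There, $y$ distinguishes $x$ from every vertex of $M-x$. With this exception, no vertex of $\overline{M}$ distinguishes two vertices of $M$.

In Assertion~1, $y$ distinguishes no two vertices of $N$, so $M \cap N = \{x\}$. Hence
\[
T(x,u) = T(v,u) = T(v,x) \quad \text{for all } u \in M-x \text{ and } v \in N-x.
\]
As $M-x$ and $N-x$ are nonempty, $x$ distinguishes no two vertices of $M-x$ and no two vertices of $N-x$. So both sets are modules.

In Assertion~2, $M \cap N$ is contained in both $M-x$ and $N-y$. If it equals neither, take $u \in (M-x) \setminus N$ and $v \in (N-y) \setminus M$. Then
\[
T(x,y) = T(x,v) = T(u,v) = T(u,y),
\]
although $y$ distinguishes $x$ from $u$, a contradiction. Finally, the exception above affects neither $M \cap N$, which omits $x$, nor $M \cup N$, which contains $y$. Since $M$ meets $N$, both sets are modules.
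\end{proof}

\section{Minimal co-modules} \label{section minimal}

We need only one fact about the co-modules that are minimal under inclusion. It is part of \cite[Lemma~3.1]{BB1}, and we include a proof.

\begin{lem} \label{lem twins}
If two distinct minimal co-modules $C$ and $D$ intersect, then both are twins.
\end{lem}

\begin{proof}
By minimality, neither of $C$ and $D$ contains the other. Also $C \cup D \neq V$, since otherwise the co-module $\overline{C}$ would be a proper subset of $D$. So $C$ and $D$ cut $V$ into four nonempty cells, and by minimality none of the three cells inside $C \cup D$ is a co-module.

Choose modules $M \in \{C,\overline{C}\}$ and $N \in \{D,\overline{D}\}$. Then $M \cup N$ is a nontrivial module, so the cell $\overline{M} \cap \overline{N}$ is a co-module. This forces $M=C$ and $N=D$. The other three cells are now modules that are not co-modules, so they are singletons.
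\end{proof}

\begin{proof}[Proof of Proposition \ref{prop konig}]
Clearly $\Delta(T) \leq \tau(T)$. Consider the graph on $V$ whose edges are the minimal co-modules that are twins. The scores of the two vertices of a twin differ by exactly one, so this graph is bipartite. By K\H{o}nig's theorem, it has a matching and a vertex cover of equal size.

By Lemma~\ref{lem twins}, a minimal co-module that is not a twin meets no other minimal co-module. Add each such set to the matching, and one of its vertices to the cover. Since every co-module contains a minimal one, we obtain a family of disjoint co-modules and a transversal of equal size.
\end{proof}

\section{Proofs of Propositions \ref{prop two} and \ref{prop step}} \label{section proofs}

\subsection{Proof of Proposition \ref{prop two}}

We say that a subset of $V$ is {\it centered at} $v$ if it is $V-v$ or a two-element set containing $v$.

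\begin{lem} \label{lem center}
Let $\{x,y\}$ be a transversal of $T$. Let $N$ be a nontrivial module of $T$, and let $M$ be a nontrivial module of $\Inv(T,\{x,y\})$. Then each of $M$ and $N$ contains exactly one of $x$ and $y$. Moreover, $M$ and $N$ are both centered at $x$ or both centered at $y$.
\end{lem}

\begin{proof}
The first statement follows from the definition of a transversal and (\ref{eq old}). By symmetry, assume $x \in M$. We apply Lemma~\ref{lem key}.

If $x \in N$, then $M-x$ and $N-x$ are nonempty modules of $T$ that avoid the transversal. They are therefore singletons, and $M$ and $N$ are centered at $x$.

If $y \in N$, then $M \cap N$ is a singleton for the same reason. The module $M \cup N$ of $T$ contains the transversal, so it is $V$. When $M \cap N = M-x$, we get $|M|=2$ and $N = V-x$. When $M \cap N = N-y$, we get $|N|=2$ and $M = V-y$.
\end{proof}

The map $f$ in the next proof is adapted from the sequence of twins in the proof of \cite[Proposition~1.3]{BB1}.

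\begin{proof}[Proof of Proposition \ref{prop two}]
Set $n=|V|$, and suppose that no single reversal makes $T$ indecomposable. Fix a nontrivial module $N$ of $T$. By Lemma~\ref{lem center}, $N$ is centered at a vertex $x$ for which the set
\[
Y = \{y \in V-x : \{x,y\} \text{ is a transversal of } T\}
\]
is nonempty. For $y \in Y$, set $T_y = \Inv(T,\{x,y\})$. As $n \geq 5$, the only set centered at both $x$ and $y$ is $\{x,y\}$, which is not $N$. So by Lemma~\ref{lem center}, all the nontrivial modules of $T_y$ are centered at $x$.

We first show that $x$ can be chosen so that $V-x$ is a module of no $T_y$. Suppose that it is a module of some $T_y$. Then $x$ has score $0$ or $n-1$ in $T_y$, so
\begin{equation} \label{eq score}
x \text{ has score $1$ or $n-2$ in } T.
\end{equation}
In particular, $V-x$ is not a module of $T$. By Lemma~\ref{lem center} with $M=V-x$, every nontrivial module of $T$ is then a twin containing $x$. The union of two such twins would be a nontrivial module of size three. So $N=\{x,x'\}$ is the only nontrivial module of $T$. Thus $\{x',y\}$ is a transversal, and we may take $x'$ in place of $x$. The scores of $x$ and $x'$ in $T$ differ by one and $n \geq 5$, so (\ref{eq score}) fails for $x'$. Hence $x'$ is a choice of the required kind.

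With this choice, each $T_y$ has a twin $\{x,f(y)\}$, and $f(y) \neq y$ by Lemma~\ref{lem center}. By Lemma~\ref{lem key}, $f(y)$ lies in no $(x,y)$-module of $T$ and in every $(y,x)$-module of $T$. These are all the nontrivial modules of $T$, so $f(y) \in Y$. Moreover,
\begin{equation} \label{eq unique}
y \text{ is the only vertex that distinguishes $x$ from $f(y)$ in } T.
\end{equation}
Hence $f$ is injective, and so it permutes $Y$. By (\ref{eq unique}), $Y \cup \{x\}$ is then a module of $T$. It contains a transversal, so $Y = V-x$.

Every pair containing $x$ is now a transversal, and so is not a twin of $T$. Therefore $N = V-x$. By passing to $T^{\star}$ if necessary, we may assume that $x$ dominates every vertex of $Y$. Then (\ref{eq unique}) says that each vertex of $Y$ is dominated by exactly one vertex of $Y$. Counting the arcs inside $Y$ gives $\binom{n-1}{2} = n-1$, which is false for $n \geq 5$.
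\end{proof}

\subsection{Proof of Proposition \ref{prop step}}

\begin{proof}[Proof of Proposition \ref{prop step}]
Let $X$ be a minimum transversal of $T$. For $v \in X$, the set $X-v$ is not a transversal, so $T$ has a nontrivial module $N_v$ with
\[
N_v \cap X = \{v\} \quad \text{or} \quad N_v \cap X = X-v.
\]
By R\'edei's theorem, $X$ contains a directed path $x \to z \to y$, followed by a fourth vertex $w$ with $y \to w$ when $|X| \geq 4$. Set $T' = \Inv(T,\{x,y\})$. Arrows will always refer to $T$. We claim the following.
\begin{enumerate}
\item[(C1)] If $T'$ has an $(x,y)$-module, then no nontrivial module $N$ of $T$ satisfies $N \cap X = \{y\}$. In particular, $N_y \cap X = X-y$.
\item[(C2)] If $T'$ has a $(y,x)$-module, then no nontrivial module $N$ of $T$ satisfies $N \cap X = \{x\}$. In particular, $N_x \cap X = X-x$.
\end{enumerate}
Passing to $T^{\star}$ and exchanging $x$ and $y$ preserves the path $x \to z \to y$ and exchanges the two claims. So it suffices to prove (C1) without using $w$.

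Let $M$ be an $(x,y)$-module of $T'$, and suppose that such an $N$ exists. By Assertion~2 of Lemma~\ref{lem key}, there is $u \in M \cap N$, and $u \notin X$ because $y \notin M$. Since $z \notin N$ and $z \to y$, we have $z \to u$. So $z$ distinguishes $x$ from $u$ in $T'$, and $z \in M$. Thus $T'(x,y) = T'(z,y) = 1$, that is, $y \to x$. Since $x \notin N$, we also get $u \to x$. Now $y \to x \to z$ rules out $N_x \cap X = X-x$, so $N_x$ is an $(x,y)$-module of $T$. By Assertion~1 of Lemma~\ref{lem key}, $M-x$ is a module of $T$. This contradicts $u \to x \to z$, and the claims are proved.

First suppose $|X| \geq 4$. Since $z \to y \to w$,
\begin{equation} \label{eq zw}
\text{every module of $T$ that contains $z$ and $w$ contains $y$.}
\end{equation}
By (C1) and (\ref{eq zw}), $T'$ has no $(x,y)$-module. If it had a $(y,x)$-module, then by (C2) and Assertion~1 of Lemma~\ref{lem key} (with $x$ and $y$ exchanged), $N_x - y$ would be a module of $T$ violating (\ref{eq zw}). So each nontrivial module $M$ of $T'$ contains both or neither of $x$ and $y$, and is a module of $T$ by (\ref{eq old}). If $M$ contains both, then it contains $z$ and omits some vertex of $X \setminus \{x,y\}$. If $M$ contains neither, then it contains some vertex of $X \setminus \{x,y\}$ and, by (\ref{eq zw}), omits $z$ or $w$. Hence $X \setminus \{x,y\}$ is a transversal of $T'$, and $\tau(T') \leq \tau(T)-2$.

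Second suppose $X = \{x,z,y\}$. Assume for a contradiction that $T'$ has both an $(x,y)$-module $M$ and a $(y,x)$-module. By (C1) and (C2), $N_x \cup N_y$ is a module of $T$ containing $X$, so it is $V$. Thus $\overline{N_y} = N_x \setminus N_y$ is a module of $T$ that meets $X$ exactly in $y$. By Assertion~1 of Lemma~\ref{lem key}, it also contains $M-x$, so it is nontrivial. This contradicts (C1).

By the symmetry above, we may therefore assume that $T'$ has no $(y,x)$-module. If $M$ is an $(x,y)$-module of $T'$, then $N_y \cap X = \{x,z\}$ by (C1), so $z \notin M$ by Assertion~1 of Lemma~\ref{lem key}. Any other nontrivial module of $T'$ contains both or neither of $x$ and $y$, and is a module of $T$ by (\ref{eq old}). It cannot contain both, since it would then contain $z$ and hence $X$. So it omits $x$ and $y$, and must contain $z$. Hence $\{x,z\}$ is a transversal of $T'$, and $\tau(T') \leq 2$.
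\end{proof}

\end{document}
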